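\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{ntt}[equation]{}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\laz}{\mathbb{L}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\et}{{\text{et}}}
\newcommand{\sep}{\mathrm{sep}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}

\title{Torsors of type $\E_6$ and the third Morava $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

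\begin{document}

\begin{abstract}
We prove that the $3$-component of the Rost invariant of a torsor under a simply connected group of type
$\E_6$ is zero if and only if the torsor becomes trivial over the function field of a smooth projective
variety of dimension $26$ whose Euler characteristic in the third Morava $K$-theory is invertible.
The base field is any field of characteristic $0$, and the Tits algebras are arbitrary.
We give applications to Tits indices, to motives of twisted flag varieties and to Serre's Conjecture~II.
\end{abstract}

\maketitle

\section{Introduction}

The Rost invariant attaches a Galois cohomology class of degree $3$ to every torsor under an absolutely
simple simply connected group \cite{GMS03}. A basic problem is to find out what its vanishing says about the
torsor. Serre's Conjecture~II is a case of this problem: over a perfect field of cohomological dimension at
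most $2$ the invariant is zero, and the torsor is expected to be trivial.

The conjecture was proved for classical groups and for the types $\mathrm{G}_2$ and $\F_4$ by Bayer-Fluckiger
and Parimala \cite{BP95}. For quasi-split groups of type $\E_6$ the Rost invariant has trivial kernel over any
field, by results of Garibaldi \cite{Ga01} and Chernousov \cite{Ch03}. This is false for anisotropic groups of
type $\E_6$, and much less is known about them when their Tits algebras have large index. Gille \cite{Gi01}
proved the conjecture for index at most $3$, whereas the index can be as large as $27$.

A relation between cohomological invariants and the Morava $K$-theories was found by Semenov \cite{Sem14}.
He showed that for a group of inner type with split Tits algebras the $K(2)$-motive of the variety of Borel
subgroups detects the triviality of the Rost invariant. This was developed further in \cite{SS21},
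\cite{LP23} and \cite{LS25}. The varieties studied there are mainly projective homogeneous ones. In the present
article we work with the torsor itself, and we impose no condition on the Tits algebras.

Our main result is Theorem~\ref{main}. It states that \emph{a torsor under an arbitrary simply connected group
of type $\E_6$ has trivial Rost invariant at the prime $3$ if and only if it is split by a $26$-dimensional
variety with invertible $K(3)$-Euler characteristic}. It follows that twisting by such a torsor changes
neither the Tits $3$-indices of the group nor, for inner type, the motives modulo $3$ of its flag varieties.
It also follows that the torsor has a point of degree not divisible by $9$.

We do not prove Serre's Conjecture~II for $\E_6$, even in its weak form for zero-cycles. In cohomological
dimension $2$ we obtain a zero-cycle of degree $3$, where the conjecture predicts degree $1$. The last
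factor $3$ cannot be removed using only the vanishing of the Rost invariant (see Proposition~\ref{example}).

The proof goes as follows. The vanishing of the Rost invariant gives a motivic cohomology class on the torsor,
and the Milnor operations turn this class into a cycle of dimension $26$. The Milnor number of the cycle is
constant in families, and any two torsors with trivial invariant lie in one family. So it suffices to treat
one example, which we do by a fixed point formula on the group $\F_4$.

Several ingredients are borrowed. Lemma~\ref{degree} is a form of Rost's degree formula (see \cite{Me03},
\cite{LM}), and computing with cycles modulo anisotropic varieties is in the spirit of Vishik \cite{Vi22}.
Proposition~\ref{inject} follows Voevodsky's method of Margolis homology \cite{Vo11}. The use of Milnor
operations on the non-toral subgroup of $\F_4$ goes back to Kameko and Yagita (see \cite{PY15}).
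The closest earlier result on anisotropic groups known to us is Rost's theorem that Albert algebras with the
same invariant modulo $3$ become isomorphic over an extension of degree prime to $3$ \cite{Ro02}.
We do not use it.

\section{Definitions and notation}

All fields have characteristic $0$, and all varieties are quasi-projective. We write $\Ch=\CH/3$, and $\zeta$
denotes a primitive cube root of unity. A variety is called \emph{anisotropic} if the degrees of all its closed
points are divisible by $3$. A semisimple group is called isotropic, as usual, if it contains a non-trivial
split torus. We often use the Lang--Nishimura lemma: if a smooth variety has a $K$-point and a rational map to a
projective variety, then the latter has a $K$-point.

We denote motivic cohomology by $H^{a,b}$, so that $\Ch^b(Y)=H^{2b,b}(Y,\zz/3)$ for smooth $Y$. By the norm
residue theorem \cite{Vo11} the map
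\begin{equation}\label{BL}
H^{a,b}(Y,\zz/3)\to H^a_{\et}(Y,\mu_3^{\otimes b})
\end{equation}
is bijective for $a\le b$. For $a=b+1$ it is injective, and its image consists of the classes vanishing at the
generic points of $Y$. The reduced powers $P^k$ and the Milnor operations $Q_i$ are those of \cite{Vo03} for the
prime $3$. The operation $Q_i$ has bidegree $(2\cdot 3^i-1,3^i-1)$, and $Q_0=\beta$ is the Bockstein.

We denote by $\Omega_*$ the algebraic cobordism of \cite{LM} and by $\laz=\Omega_*(\Spec F)$ the Lazard ring.
The group $\Omega_d(Z)$ is generated by the projective morphisms to $Z$ from smooth irreducible varieties of
dimension $d$, and $\Omega_*(Z)\otimes_\laz\zz=\CH_*(Z)$. The Morava $K$-theories $K(n)$ are taken at the prime
$3$ and are defined as in \cite[Section~6]{Sem14}.

\begin{ntt}[Compactifications of torsors]\label{compact}
Let $G_0$ be a split simple simply connected group with center $Z$, and put $H=(G_0\times G_0)/Z$, where $Z$ is
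embedded diagonally. This group acts on $G_0$ by $(a,b)g=agb^{-1}$. Twisting the pair formed by $G_0$ and its
trivial right torsor by an $H$-torsor, we get a pair $(G,E)$, where $G$ is an inner form of $G_0$ and $E$ is a
$G$-torsor. All such pairs arise in this way.

Take the normalization in $G_0$ of the wonderful compactification of $G_0/Z$ (see \cite{DCP83}) and resolve its
singularities equivariantly. We get a smooth projective $H$-variety $\overline{G}_0$ containing $G_0$. Its twist
is a smooth projective compactification $\overline E$ of $E$, and the construction works in families.
Every boundary orbit of the wonderful compactification maps equivariantly to a product of two varieties of
proper parabolic subgroups. Hence, \emph{if $\overline E\setminus E$ has a $K$-point, then $G_K$ is isotropic}.
\end{ntt}

\section{Milnor numbers}

\begin{ntt}[$\nu_n$-varieties]\label{nu}
Let $V$ be a smooth projective variety of dimension $d=3^n-1$, $n\ge1$, and let $s_d(T_V)$ be the sum of the
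$d$-th powers of the Chern roots of its tangent bundle. The \emph{Milnor number}
$$s(V)=\tfrac13\deg s_d(T_V)$$
is an integer. It defines a homomorphism $s\colon\laz_d\to\zz$, which vanishes on products of classes of
positive dimension. For a projective variety $Z$ and $w\in\Omega_d(Z)$ we write $s(w)$ for the Milnor number of
the image of $w$ in $\laz$.

We call $V$ a \emph{$\nu_n$-variety} if it is irreducible and $s(V)\not\equiv0\bmod 3$. Suppose that all
characteristic numbers of $V$ are divisible by $3$, which holds if $V$ is anisotropic. Then
$s(V)\not\equiv0\bmod3$ iff the $K(n)$-Euler characteristic of $V$ is invertible (see \cite[Section~4.4.4]{LM}).
For example, a smooth cubic hypersurface in $\pp^{27}$ has Milnor number $28-3^{26}\equiv1\bmod3$, and all its
characteristic numbers are divisible by $3$.
\end{ntt}

\begin{lem}\label{degree}
Let $Z$ be an anisotropic projective variety over $F$.
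\begin{enumerate}
\item The Milnor number modulo $3$ of $w\in\Omega_{26}(Z)$ depends only on the image of $w$ in $\Ch_{26}(Z)$.
\item If $\dim Z<26$ and $V$ is a $\nu_3$-variety, then $Z$ stays anisotropic over $F(V)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The kernel of $\Omega_{26}(Z)\to\CH_{26}(Z)$ is the sum of the groups $\laz_i\cdot\Omega_{26-i}(Z)$ for
$0<i\le26$. The Milnor number is zero on those with $i<26$. It is divisible by $3$ on the last one, since $Z$ is
anisotropic.

(2) Otherwise there is a smooth projective variety $V'$ with a morphism to $Z$ and a generically finite morphism
to $V$ of degree $m$ prime to $3$. Then $V'$ is anisotropic. Pulling back zero-cycles, we see that so is $V$.
Applying (1) to $V$ and to $Z$, we get $m\,s(V)\equiv s(V')\equiv0\bmod3$, a contradiction.
\end{proof}

\begin{lem}\label{family}
Let $\mathcal Y\to C$ be a smooth projective morphism to a smooth connected curve over $F$ with generic point
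$\eta$, and let $w\in\Omega_{27}(\mathcal Y)$. Then $s(w_u)=s(w_\eta)$ for all $u\in C(F)$, where $w_u$ and
$w_\eta$ are the restrictions of $w$ to the fibers.

In particular, if $Y$ is smooth and projective over $F$ and some $\nu_3$-variety over $F(t)$ maps to $Y_{F(t)}$,
then some $\nu_3$-variety over $F$ maps to $Y$.
\end{lem}
\begin{proof}
By the generalized degree formula \cite[Thm.~4.4.7]{LM} the push-forward of $w$ to $C$ has the form
$\lambda\cdot1_C+\sum\lambda_i[x_i]$ with $\lambda,\lambda_i\in\laz$ and closed points $x_i$. The classes $[x_i]$
have codimension $1$, so they restrict to zero on the spectrum of a field. Hence both $w_u$ and $w_\eta$ have the
image $\lambda$ in $\laz$. For the second claim extend the given class on the generic fiber to
$Y\times\mathbb A^1$ and restrict it to the fiber over $0$.
\end{proof}

\begin{prop}\label{inject}
For every $\nu_3$-variety $V$ over $F$ the restriction map
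$$H^3_{\et}(F,\mu_3^{\otimes2})\to H^3_{\et}(F(V),\mu_3^{\otimes2})$$
is injective.
\end{prop}
\begin{proof}
By a transfer argument we may assume that $\zeta\in F$. A class in the kernel vanishes at all points of $V$, so
we may also assume that $V$ is anisotropic. All motivic cohomology in this proof has coefficients $\zz/3$.

Let $\mathcal X$ be the \v{C}ech simplicial scheme of $V$ and let $\widetilde{\mathcal X}$ be the cone of
$\mathcal X\to\Spec F$. The kernel in question is isomorphic to $H^{3,2}(\mathcal X)$ (see
\cite[Proof of Lemma~6.5]{Vo11}). By the norm residue theorem
$\widetilde H^{a,b}(\widetilde{\mathcal X})=0$ for $a\le b+1$, and
$H^{a,b}(\mathcal X)=\widetilde H^{a+1,b}(\widetilde{\mathcal X})$ for $a>b$.

\emph{Step 1. The operation $\Theta=Q_3Q_2Q_1Q_0$ is injective on $H^{b+1,b}(\mathcal X)$ for $b=2,3$.}
The image of the push-forward $BP(V)\to BP(\Spec F)$ is an ideal stable under the Landweber--Novikov operations.
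It is contained in $I=(3,v_1,v_2,\ldots)$, and it contains $v_3$ modulo $I^2$. Since
$\eta_R(v_3)\equiv\sum_i v_it_{3-i}^{3^i}\bmod I^2$, it also contains $v_1$ and $v_2$ modulo $I^2$. Thus a
$\nu_i$-variety maps to $V$ for $i=1,2,3$. By \cite[Lemma~4.3]{Vo11} the kernel of $Q_i$ on
$\widetilde H^{*,*}(\widetilde{\mathcal X})$ equals its image for these $i$. The same is true for $Q_0$: the
variety $V$ has a zero-cycle of degree $3s(V)$, so the $3$-local integral cohomology of $\widetilde{\mathcal X}$
is killed by $3$.

Now apply $Q_0,\ldots,Q_3$ in turn to an element of $\widetilde H^{b+2,b}(\widetilde{\mathcal X})$. The kernels at
the first two steps are the images of $\widetilde H^{b+1,b}=0$ and $\widetilde H^{b-2,b-2}=0$. The kernels at the
last two steps come from the negative weights $b-6$ and $b-16$, and are zero as well.

\emph{Step 2. A formula for $\Theta$.}
Let $\tau\in H^{0,1}(F)$ correspond to $\zeta$, so that $\beta\tau=\pm(\zeta)\in H^{1,1}(F)$. Let $u$ be the
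reduction of an integral class of bidegree $(4,2)$, and put $y=Q_1Q_2u\in H^{26,12}$. We claim that
\begin{equation}\label{unstable}
Q_3Q_2Q_1u=\pm\,\tau\cdot(\zeta)\cdot y^3.
\end{equation}
It suffices to check this on the Eilenberg--MacLane space $K(\zz(2),4)$. Its motive modulo $3$ is a direct sum of
Tate motives \cite{Vo10}, so multiplication by $\tau$ is injective on its cohomology.

We have $Q_0u=0$ and $P^ku=0$ for $k>2$. Milnor's relations $P^kQ_i-Q_iP^k=Q_{i+1}P^{k-3^i}$ (see \cite{Mi58})
hold motivically at odd primes. They give $P^{13}y=Q_2Q_3P^1u$ and $Q_0P^1u=-Q_1u$, and therefore
$\beta P^{13}y=\pm Q_3Q_2Q_1u$. On the other hand, $P^k\tau=0$ for $k>0$ and $\tau y$ has bidegree $(26,13)$. Hence
$\tau P^{13}y=P^{13}(\tau y)=\tau^3y^3$, that is, $P^{13}y=\tau^2y^3$. Applying $\beta$ gives \eqref{unstable}.

\emph{Step 3.} Let $\delta\in H^{3,2}(\mathcal X)$ and take $u=Q_0\delta$. The operations $Q_i$ commute up to sign
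with multiplication by $(\zeta)$, and $(\zeta)^2=0$. So $\Theta((\zeta)\delta)=0$ by \eqref{unstable}, and
$(\zeta)\delta=0$ by Step~1. It follows that $(\zeta)y=0$. Now \eqref{unstable} gives $\Theta\delta=0$, and
$\delta=0$ by Step~1.
\end{proof}

\section{Cycles on torsors}

\begin{ntt}[The Rost invariant and the cycle $z$]\label{cycle}
Let $G$ be an absolutely simple simply connected group over $F$ and let $E$ be a $G$-torsor. One has
$H^{3,2}(E,\zz)=A^1(E,K_2)$, and there is an exact sequence
\begin{equation}\label{rost}
0\to H^{3,2}(E,\zz)\to H^{3,2}(E_{\sep},\zz)=\zz\to H^3_{\et}(F,\qq/\zz(2)),
\end{equation}
in which the last map sends a generator to the Rost invariant of $E$ (see \cite[Part~II, Section~9]{GMS03}).
We write $r(E)$ for the $3$-component of this invariant. For the type $\E_6$ the order of the Rost invariant
divides $12$, and therefore $r(E)\in H^3_{\et}(F,\mu_3^{\otimes2})$.

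We call a class $\iota\in H^{3,2}(E,\zz)$ \emph{admissible} if its image in $\zz$ is prime to $3$. Such a class
exists iff $r(E)=0$. By the injectivity of \eqref{BL}, a class is admissible iff it has a non-zero image in
$H^3_{\et}(E_{\sep},\mu_3^{\otimes2})\simeq\zz/3$.

For any class $\iota$ of bidegree $(3,2)$ on a smooth variety we have $Q_1\iota\in\Ch^4$ and
$Q_2\iota\in\Ch^{10}$. We put
$$z(\iota)=(Q_1\iota)^8\cdot(Q_2\iota)^2\in\Ch^{52}.$$
This construction commutes with pullbacks. It gives a zero-cycle on a torsor of type $\F_4$ and a cycle of
dimension $78-52=26$ on a torsor of type $\E_6$.
\end{ntt}

\begin{ntt}[A graded Albert algebra]\label{albert}
Assume that $\zeta\in F$. Let $J$ be the Albert algebra over $F_1=F(t_1,t_2,t_3)$ given by the first Tits
construction from the symbol algebra $(t_1,t_2)_\zeta$ and the scalar $t_3$. Let $N$ be its cubic norm, and let
$D\subset\pp(J)$ be the hypersurface $N=0$, which has dimension $25$. The invariant of $J$ modulo $3$ is
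$\pm(t_1)\cup(t_2)\cup(t_3)\ne0$, and so $D$ is anisotropic (see \cite[\S40]{Inv}).

If $\Aut(J)$ or the group of isometries of $N$ is isotropic over a field $K$, then $D(K)\ne\emptyset$. Indeed, $N$
vanishes on every vector of non-zero weight for a split torus.

The algebra $J$ is graded by $(\zz/3)^3$. It is the twist of the split Albert algebra by the torsor
$(t_1,t_2,t_3)$ under the corresponding non-toral subgroup $\Gamma=\mu_3^3$ of the split group $\F_4$. We need the
following facts over $\cc$.
\begin{enumerate}
\item The group $\Gamma$ is its own centralizer, and its normalizer acts on it as $\SL_3(\ff_3)$ (see
\cite{Gr91}). Hence the Lie algebra of $\F_4$ contains each of the $26$ non-trivial characters of $\Gamma$ exactly
twice.
\item Write $H^*(B\Gamma,\ff_3)=\Lambda(x_1,x_2,x_3)\otimes\ff_3[c_1,c_2,c_3]$ with $c_i=\beta x_i$. A generator of
$H^4(B\F_4,\zz)$ restricts modulo $3$ to $\pm\beta(x_1x_2x_3)$ (see \cite{PY15}).
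\end{enumerate}
\end{ntt}

\begin{prop}\label{f4}
Let $K/F_1$ be a field extension such that $D_K$ is anisotropic, and let $\iota$ be an admissible class on the
group $\Aut(J_K)$. Then the degree map $\Ch_0(\Aut(J_K))\to\zz/3$ is well defined, and $\deg z(\iota)\ne0$.
\end{prop}
\begin{proof}
By Sections~\ref{compact} and~\ref{albert} the boundary of the compactification of $\Aut(J_K)$ is anisotropic.
So the degree is well defined. The class $z(\iota)$ does not depend on the admissible class $\iota$, and it is
defined over $\qq(\zeta)(t_1,t_2,t_3)$. We may therefore assume that $F=\cc$ and $K=F_1$.

\emph{Step 1. An equivariant version of $\iota$.}
Let $U=(\mathbb A^n\setminus0)^3$ with $n$ large and $B=U/\Gamma$. Let $\Gamma$ act on $\F_4$ by conjugation, and
consider the group scheme $\mathcal G=(\F_4\times U)/\Gamma$ over $B$. The group $\Aut(J)$ is its fiber over an
$F_1$-point of $B$.

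The homotopy quotient of $\F_4$ by conjugation is the free loop space $LB\F_4$. Pull back a generator of
$H^4(B\F_4,\zz)$ along the evaluation map $S^1\times LB\F_4\to B\F_4$ and integrate over $S^1$. The result gives a
class in $H^3(\mathcal G(\cc),\ff_3)$. Using $\zeta$, we view it as a class
$\kappa\in H^3_{\et}(\mathcal G,\mu_3^{\otimes2})$. It vanishes on the identity section and is non-zero on the
geometric fibers.

For every field-valued point $b\colon\Spec L\to B$ the Hochschild--Serre spectral sequence gives
$H^3_{\et}(\mathcal G_b,\mu_3^{\otimes2})=H^3_{\et}(L,\mu_3^{\otimes2})\oplus\zz/3$. An admissible class on
$\mathcal G_b$ vanishes at the identity, since $H^{3,2}(L,\zz)=0$. Hence its \'etale image is
$\pm\kappa|_{\mathcal G_b}$. Taking for $b$ the generic point of $B$, we see that $\kappa$ vanishes at the generic
point of $\mathcal G$. By \eqref{BL} we have $\kappa\in H^{3,2}(\mathcal G,\zz/3)$, and $z(\kappa)$ restricts to
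$z(\iota)$ on $\Aut(J)$.

\emph{Step 2. Localization.}
Extend $z(\kappa)$ to a cycle on $(\overline{\F}_4\times U)/\Gamma$. Its push-forward to $\Ch^0(B)=\zz/3$ is
$\deg z(\iota)$. We compute it in singular cohomology, using that the topological realization commutes with the
Milnor operations (see \cite{Vo10}).

A fixed point of $\Gamma$ on the boundary of $\overline{\F}_4$ would place $\Gamma$ in a proper parabolic subgroup,
and hence in a proper Levi subgroup. This is impossible, as the centralizer of $\Gamma$ is finite. So the fixed
points are the $27$ elements of $\Gamma$, and the tangent space at each of them is the Lie algebra of $\F_4$. Put
$$m_j=(c_1^{3^j},c_2^{3^j},c_3^{3^j}),\qquad\Delta=\det(m_0,m_1,m_2).$$
By Moore's identity the product of all non-zero $\ff_3$-linear forms in $c_1,c_2,c_3$ equals $\pm\Delta^2$. Thus the
Euler class of each tangent space is $\Delta^4$. The localization formula for elementary abelian groups (see
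\cite{AP93}) gives
\begin{equation}\label{local}
\Delta^4\cdot\deg z(\iota)=\sum_{\gamma\in\Gamma}\gamma^*z(\kappa)\quad\text{in }\ff_3[c_1,c_2,c_3].
\end{equation}

\emph{Step 3. The sum over the fixed points.}
Write $\gamma=(\gamma_1,\gamma_2,\gamma_3)\in\ff_3^3$. On the section given by $\gamma$ the evaluation map is
induced by the homomorphism $\zz\times\Gamma\to\Gamma$, $(k,g)\mapsto\gamma^kg$. It sends $x_i$ to
$x_i+\gamma_i\theta$, where $\theta$ generates $H^1(S^1)$. Therefore
$$\gamma^*\kappa=\pm\beta(\gamma_1x_2x_3+\gamma_2x_3x_1+\gamma_3x_1x_2).$$
Since $Q_j\beta(x_ax_b)=c_ac_b^{3^j}-c_a^{3^j}c_b$, we obtain
$$\gamma^*Q_1\kappa=\pm\det(\gamma,m_0,m_1),\qquad\gamma^*Q_2\kappa=\pm\det(\gamma,m_0,m_2),$$
$$\gamma^*(Q_1\kappa)^3=\pm\det(\gamma,m_1,m_2).$$
Denote these three linear forms in $\gamma$ by $\ell_1,\ell_2,\ell_3$. Then
$\gamma^*z(\kappa)=(\ell_1\ell_2\ell_3)^2$. Up to signs and order, their coefficient matrix $M$ is the cofactor
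matrix of $(m_0,m_1,m_2)$, so $\det M=\pm\Delta^2$.

The sum over $\ff_3^3$ of a form of degree $6$ equals minus its coefficient at $(\gamma_1\gamma_2\gamma_3)^2$.
For the form $(\ell_1\ell_2\ell_3)^2$ this coefficient is $(\det M)^2$ (cf.~\cite{Gl98}). Indeed, in
characteristic $3$ the group $\GL_3$ acts on the polynomials in $\gamma_1,\gamma_2,\gamma_3$ modulo
$(\gamma_1^3,\gamma_2^3,\gamma_3^3)$. The component of degree $6$ is one-dimensional, so the action on it is the
character $\det^2$. Hence the right-hand side of \eqref{local} is $-\Delta^4$, and $\deg z(\iota)\ne0$.
\end{proof}

Let now $F_2=F_1(c)$, where $c$ is one more variable. The isometries of the norm $N$ form a simply connected group
$G_J$ of inner type $\E_6$. Consider the $G_J$-torsor
$$E_J=\{\varphi\in\GL(J)\mid N(\varphi x)=cN(x)\text{ for all }x\}$$
over $F_2$.

\begin{prop}\label{example}
The torsor $E_J$ is anisotropic, and $r(E_J)=0$. Let $\iota$ be an admissible class on $E_J$, and let
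$w\in\Omega_{26}(\overline E_J)$ be any element with the image $z(\iota)$ in $\Ch^{52}(E_J)$. Then
$s(w)\not\equiv0\bmod3$.
\end{prop}
\begin{proof}
Let $S\subset J$ be the affine hypersurface $N(x)=c$, and let $\overline S\subset\pp^{27}$ be its closure
$N(x)=ct^3$. The variety $\overline S$ is anisotropic. Indeed, let $L/F_2$ have degree prime to $3$. The $c$-adic
valuation has an extension $v$ to $L$ whose ramification index and residue degree are prime to $3$. Since $D$ is
anisotropic, $v(N(x))\in3v(L^\times)$ for all $x\ne0$, whereas $v(c)\notin3v(L^\times)$.

Intersecting $\pp^{27}$ with the Cartier divisor $\overline S$ gives an element of $\Omega_{26}(\overline S)$ (see
\cite[Chapter~6]{LM}). Its image in the Chow group is $[\overline S]$, and its image in $\laz$ is the class of a
smooth cubic, whose Milnor number is $1$ modulo $3$. By Lemma~\ref{degree}(1),
\begin{equation}\label{cubic}
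s(V)\equiv\deg(V/\overline S)\bmod3
\end{equation}
for every morphism $V\to\overline S$ from a smooth projective irreducible variety of dimension $26$. Here the degree
of a non-dominant morphism is $0$. In particular, $K=F_2(S)$ is the function field of a $\nu_3$-variety, and $D_K$ is
anisotropic by Lemma~\ref{degree}(2).

Consider the morphism $\pi\colon E_J\to S$, $\varphi\mapsto\varphi(1)$. By the Lang--Nishimura lemma it shows that
$\overline E_J$ is anisotropic. The stabilizer of $1$ in $G_J$ is $\Aut(J)$. All isotopes of a first Tits
construction are isomorphic to it \cite{PR84}, i.e., its norm similarities act transitively on its invertible
elements. Applying this to $J_K$ and the generic point of $S$, we see that the generic fiber of $\pi$ has a $K$-point.
Hence this fiber is isomorphic to $\Aut(J_K)$. Moreover, $E_J$ is trivial over $K$, and so $r(E_J)=0$ by
Proposition~\ref{inject}.

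Represent the image of $w$ in $\Ch_{26}(\overline E_J)$ by a cycle $\sum n_i[Z_i]$, and choose resolutions of
singularities $V_i\to Z_i$. By Lemma~\ref{degree}(1) we have $s(w)\equiv\sum n_is(V_i)\bmod3$. If $Z_i$ lies in the
boundary, then $G_J$ is isotropic over $F_2(V_i)$. So $D$ has a point over this field, and $s(V_i)\equiv0$ by
Lemma~\ref{degree}(2). For the other $Z_i$ we choose $V_i$ so that $\pi$ induces a morphism $V_i\to\overline S$, and
we apply \eqref{cubic}. It follows that $s(w)$ is congruent to the degree of the restriction of $z(\iota)$ to the
generic fiber $\Aut(J_K)$ of $\pi$.

The inclusion $\F_4\subset\E_6$ has Dynkin index $1$, so the restriction of $\iota$ to this fiber is admissible.
By Proposition~\ref{f4} the degree is non-zero.
\end{proof}

\section{The third Morava $K$-theory}

To connect an arbitrary torsor with the torsor $E_J$ we need the following lemma.

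\begin{lem}\label{two}
Let $K\ni\zeta$ be a field with two inequivalent discrete valuations of residue characteristic $0$, and let $K_0$ and
$K_1$ be the completions. If $\rho\in H^3_{\et}(K,\mu_3^{\otimes2})$ vanishes over $K_0$ and over $K_1$, then it
vanishes over a finite extension $K'/K$ which admits $K$-embeddings into both $K_0$ and $K_1$.
\end{lem}
\begin{proof}
By the norm residue theorem we may regard $\rho$ as an element of $K_3^M(K)/3$. Put
$W_i=K_i^\times/K_i^{\times3}$. By weak approximation the map $K^\times/K^{\times3}\to W_0\oplus W_1$ is surjective.
Let $W$ be its kernel, and let $R$ be the quotient of the ring $K^M_*(K)/3$ by the ideal generated by $W$. Then $R$ is
generated by $R_1=W_0\oplus W_1$. Again by approximation,
$$(a_0,a_1)\cdot(1-a_0,1-a_1)=0\quad\text{in }R\quad\text{for all }a_i\in K_i\setminus\{0,1\}.$$

Every class in $W_i$ has a representative $b_i$ of positive valuation, and then $1-b_i$ is a cube. Taking
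$a_0=1-b_0$ and $a_1=b_1$, we get $W_0\cdot W_1=0$ in $R$. Taking for one of the $a_i$ a cube of positive valuation,
we get the Steinberg relations of the other completion. Hence there is a surjection
$$K^M_3(K_0)/3\oplus K^M_3(K_1)/3\to R_3,$$
whose composite with the restriction map from $R_3$ is the identity. So the restriction map is injective on $R_3$, and
$\rho=\sum_j\{f_j\}\cdot\rho_j$ with $f_j\in W$. The field $K'$ generated by the cube roots of the $f_j$ has the
required properties.
\end{proof}

\begin{thm}\label{main}
Let $G$ be a simply connected group of type $\E_6$ over a field $F$ of characteristic $0$, and let $E$ be a
$G$-torsor. The following conditions are equivalent:
\begin{enumerate}
\item the $3$-component of the Rost invariant of $E$ is zero;
\item $E$ becomes trivial over the function field of a $\nu_3$-variety;
\item $E$ becomes trivial over the function field of a smooth projective irreducible variety of dimension $26$ with
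invertible $K(3)$-Euler characteristic.
\end{enumerate}
\end{thm}
\begin{proof}
(2)$\Leftrightarrow$(3) Zero-cycles on a smooth variety can be moved into any dense open subset. So, if $E$ is
anisotropic, then every smooth variety whose function field splits $E$ is anisotropic, and Section~\ref{nu} applies.
If $E$ has a point of degree prime to $3$, then a smooth cubic in $\pp^{27}$ over its residue field serves for both
conditions.

(2)$\Rightarrow$(1) This follows from Proposition~\ref{inject}.

(1)$\Rightarrow$(2) A $\nu_3$-variety over an extension of $F$ of degree prime to $3$ is also a $\nu_3$-variety over
$F$. Hence we may assume that $\zeta\in F$ and that $G$ is of inner type.

It suffices to find a $\nu_3$-variety $V$ with a morphism to $\overline E$. Indeed, then the smooth variety
$\overline E$ has a point over $L=F(V)$, so $E$ has a point over $L((t))$. A torsor under a reductive group over $L$
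which is trivial over $L((t))$ is trivial (see \cite{Fl06}). Moreover, by Lemma~\ref{family} it suffices to find $V$
over the field $F_2=F(t_1,t_2,t_3,c)$.

Let $H$ be the group of Section~\ref{compact} for the type $\E_6$, and choose an embedding $H\subset\GL_m$. Every
$H$-torsor over $F_2$ is a fiber of $\GL_m\to\GL_m/H$ over a rational point. Choose distinct rational points $u_0$ and
$u_1$ corresponding to the pairs $(G,E)_{F_2}$ and $(G_J,E_J)$. By the Bertini theorem they lie on a smooth connected
curve $C\subset\GL_m/H$. We get a family of pairs over $C$. Let $\mathcal E\to C$ be the family of torsors.

The assignment $(G,E)\mapsto r(E)$ commutes with field extensions, so it is a cohomological invariant of $H$-torsors.
It vanishes at $u_0$ by assumption and at $u_1$ by Proposition~\ref{example}. By Rost's specialization theorem
\cite[Part~I, Thm.~11.1]{GMS03} its value on the generic fiber vanishes over the completions of $F_2(C)$ at $u_0$ and
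$u_1$. Replace $C$ by its normalization in the extension given by Lemma~\ref{two}, and replace $u_0$, $u_1$ by
rational points above them. The fibers at these points are unchanged, and now $r(\mathcal E_\eta)=0$ at the generic
point $\eta$ of $C$.

By \eqref{rost} there is an admissible class $\iota$ on $\mathcal E_\eta$. Its residue along the fiber over $u_1$ lies
in $H^{2,1}(E_J,\zz)=\Pic(E_J)=0$. Hence $\iota$ extends over an open neighbourhood $C'$ of $u_1$. The groups
$H^3_{\et}(-,\mu_3^{\otimes2})$ of the geometric fibers form a locally constant sheaf on $C'$, and $\iota$ defines a
section of this sheaf which is non-zero at $\eta$. Therefore the restriction $\iota_{u_1}$ of $\iota$ to $E_J$ is
admissible.

Let $\overline{\mathcal E}\to C$ be the smooth projective family of compactifications. The map
$\Omega_{27}(\overline{\mathcal E})\to\Ch^{52}(\mathcal E|_{C'})$ is surjective, so we can choose a preimage $w$ of
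$z(\iota)$. Then $w_{u_1}$ maps to $z(\iota_{u_1})$. By Lemma~\ref{family} and Proposition~\ref{example},
$$s(w_{u_0})=s(w_{u_1})\not\equiv0\bmod3.$$
The element $w_{u_0}$ is an integral combination of smooth projective irreducible varieties of dimension $26$ mapping to
$\overline E_{F_2}$. One of them is a $\nu_3$-variety.
\end{proof}

In the following corollaries $G$ is a simply connected group of type $\E_6$ over $F$ and $E$ is a $G$-torsor.

\begin{cor}\label{index}
If $r(E)=0$, then $E$ has a closed point whose degree is not divisible by $9$.
\end{cor}
\begin{proof}
Let $V$ be a $\nu_3$-variety with a rational map to $E$. The zero-cycle $s_{26}(T_V)$ has degree $3s(V)$. Move it into
the domain of this map and push it forward to $E$.
\end{proof}

By Proposition~\ref{example} the number $9$ cannot be replaced by $3$ here.

Recall that the \emph{Tits $3$-index} of a group over a field $K$ is its Tits index over the fixed field of a Sylow
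$3$-subgroup of the absolute Galois group of $K$.

\begin{cor}
Assume that $r(E)=0$, and let $G'$ be the twist of $G$ by $E$. Then for every field extension $K/F$ the groups $G_K$ and
$G'_K$ have the same Tits $3$-index. If $G$ is of inner type, then the varieties of parabolic subgroups of $G$ and of
$G'$ of any given type have isomorphic Chow motives with $\ff_3$-coefficients.
\end{cor}
\begin{proof}
We may assume that the absolute Galois group of $K$ is a pro-$3$-group, so that both groups are of inner type over $K$.
By Tits' tables \cite{Ti66} the index of such a group is determined by whether it has maximal parabolic subgroups of
types $1$ and $2$, in the numbering of Bourbaki. The varieties of these subgroups have dimensions $16$ and $21$. By
Lemma~\ref{degree}(2) they cannot acquire a rational point over the function field of a $\nu_3$-variety unless they
have one over $K$. By Theorem~\ref{main} the groups $G_K$ and $G'_K$ become isomorphic over such a function field. This
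proves the first claim.

The second claim follows from the first by a theorem of De Clercq \cite{DC17}: two inner forms of a split group have
isomorphic motives modulo $p$ of all corresponding flag varieties iff their Tits $p$-indices agree over all field
extensions.
\end{proof}

\begin{cor}
If $F$ has cohomological dimension at most $2$, then $E$ has a zero-cycle of degree $3$.
\end{cor}
\begin{proof}
Let $p\ne3$ be a prime. Over the fixed field of a Sylow $p$-subgroup of the absolute Galois group the Tits algebras of
$G$ are split, and $E$ is trivial there by \cite{Gi01}. So the greatest common divisor of the degrees of the closed
points of $E$ is a power of $3$. Since $r(E)=0$, it divides $3$ by Corollary~\ref{index}.
\end{proof}

Finally, we describe what remains open. The proof of Lemma~\ref{degree} works for $\nu_n$-varieties with any $n$, and
$\dim E=78<3^4-1$. Hence a torsor of type $\E_6$ is split by a $\nu_4$-variety iff it has a point of degree prime to $3$.
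Thus the weak form of Serre's Conjecture~II for $\E_6$ is equivalent to the statement that in cohomological dimension $2$
one can replace $\nu_3$ by $\nu_4$ in Theorem~\ref{main}. We have not proved this.

\begin{thebibliography}{GMS03}

\bibitem[AP93]{AP93} C.~Allday, V.~Puppe, \emph{Cohomological methods in transformation groups},
Cambridge Univ. Press, 1993.

\bibitem[BP95]{BP95} E.~Bayer-Fluckiger, R.~Parimala, \emph{Galois cohomology of the classical groups over fields of
cohomological dimension $\le2$}, Invent. Math. \textbf{122} (1995).

\bibitem[Ch03]{Ch03} V.~Chernousov, \emph{The kernel of the Rost invariant, Serre's conjecture II and the Hasse principle
for quasi-split groups ${}^{3,6}D_4$, $E_6$, $E_7$}, Math. Ann. \textbf{326} (2003).

\bibitem[DC17]{DC17} C.~De Clercq, \emph{\'Equivalence motivique des groupes alg\'ebriques semisimples},
Compos. Math. \textbf{153} (2017).

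\bibitem[DCP83]{DCP83} C.~De Concini, C.~Procesi, \emph{Complete symmetric varieties},
Lecture Notes in Math. \textbf{996}, Springer, 1983.

\bibitem[Fl06]{Fl06} M.~Florence, \emph{Points rationnels sur les espaces homog\`enes et leurs compactifications},
Transform. Groups \textbf{11} (2006).

\bibitem[Ga01]{Ga01} S.~Garibaldi, \emph{The Rost invariant has trivial kernel for quasi-split groups of low rank},
Comment. Math. Helv. \textbf{76} (2001).

\bibitem[GMS03]{GMS03} S.~Garibaldi, A.~Merkurjev, J.-P.~Serre, \emph{Cohomological invariants in Galois cohomology},
Univ. Lecture Ser. \textbf{28}, Amer. Math. Soc., 2003.

\bibitem[Gi01]{Gi01} P.~Gille, \emph{Cohomologie galoisienne des groupes quasi-d\'eploy\'es sur des corps de dimension
cohomologique $\le2$}, Compos. Math. \textbf{125} (2001).

\bibitem[Gl98]{Gl98} D.~Glynn, \emph{The modular counterparts of Cayley's hyperdeterminants},
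Bull. Austral. Math. Soc. \textbf{57} (1998).

\bibitem[Gr91]{Gr91} R.~Griess, \emph{Elementary abelian $p$-subgroups of algebraic groups},
Geom. Dedicata \textbf{39} (1991).

\bibitem[KMRT]{Inv} M.-A.~Knus, A.~Merkurjev, M.~Rost, J.-P.~Tignol, \emph{The book of involutions},
Amer. Math. Soc., 1998.

\bibitem[LP23]{LP23} A.~Lavrenov, V.~Petrov, \emph{Morava $K$-theory and Rost invariant}, arXiv:2306.13605.

\bibitem[LS25]{LS25} A.~Lavrenov, P.~Sechin, \emph{Invertible Morava motives in quadrics}, arXiv:2504.20029.

\bibitem[LM]{LM} M.~Levine, F.~Morel, \emph{Algebraic cobordism}, Springer, 2007.

\bibitem[Me03]{Me03} A.~Merkurjev, \emph{Steenrod operations and degree formulas},
J. Reine Angew. Math. \textbf{565} (2003).

\bibitem[Mi58]{Mi58} J.~Milnor, \emph{The Steenrod algebra and its dual}, Ann. of Math. \textbf{67} (1958).

\bibitem[PR84]{PR84} H.~Petersson, M.~Racine, \emph{Springer forms and the first Tits construction of exceptional Jordan
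division algebras}, Manuscripta Math. \textbf{45} (1984).

\bibitem[PY15]{PY15} A.~Pirutka, N.~Yagita, \emph{Note on the counterexamples for the integral Tate conjecture over finite
fields}, Doc. Math., Extra Vol. Merkurjev (2015).

\bibitem[Ro02]{Ro02} M.~Rost, \emph{On the classification of Albert algebras}, preprint, 2002.

\bibitem[SS21]{SS21} P.~Sechin, N.~Semenov, \emph{Applications of the Morava $K$-theory to algebraic groups},
Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{54} (2021).

\bibitem[Sem14]{Sem14} N.~Semenov, \emph{Cohomological invariants of algebraic groups and the Morava $K$-theory},
arXiv:1406.5609.

\bibitem[Ti66]{Ti66} J.~Tits, \emph{Classification of algebraic semisimple groups},
Proc. Sympos. Pure Math. \textbf{9}, Amer. Math. Soc., 1966.

\bibitem[Vi22]{Vi22} A.~Vishik, \emph{Isotropic motives}, J. Inst. Math. Jussieu \textbf{21} (2022).

\bibitem[Vo03]{Vo03} V.~Voevodsky, \emph{Reduced power operations in motivic cohomology},
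Publ. Math. IH\'ES \textbf{98} (2003).

\bibitem[Vo10]{Vo10} V.~Voevodsky, \emph{Motivic Eilenberg--MacLane spaces}, Publ. Math. IH\'ES \textbf{112} (2010).

\bibitem[Vo11]{Vo11} V.~Voevodsky, \emph{On motivic cohomology with $\mathbf Z/l$-coefficients},
Ann. of Math. \textbf{174} (2011).

\end{thebibliography}

\end{document}
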